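\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mc{C}}
\newcommand{\D}{\mc{D}}
\newcommand{\M}{\mc{M}}
\newcommand{\R}{\mc{R}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\cut}{cut}

\title{Effective names without repetition\\ for arbitrary classes of left-r.e.\ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kjos-Hanssen, Stephan, and Teutsch proved that having a $\Sigma_3$ index set, having a numbering, and having a Friedberg numbering are equivalent for classes of infinite left-r.e.\ sets with a shift-persistent element. We drop both hypotheses and determine exactly when each property implies the next. In particular, an infinite class of left-r.e.\ sets has a Friedberg numbering if and only if it has a numbering which repeats no member that has only finitely many members above it. This criterion also holds for left-r.e.\ reals and for all chains of r.e.\ sets under inclusion. We separate the three properties using classes of Martin-L\"of randoms, and we show that the existence of a Friedberg numbering is $\Sigma_5$-complete even for well-ordered classes.
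\end{abstract}

\section{Lists and repetitions}

Suppose that a machine prints a list of real numbers, nudging each entry upwards as time goes by. Can we strike out the duplicates? Two entries which look different today may have the same limit, and an entry cannot be withdrawn once it has appeared. Our only remedy is to push an unwanted entry up to some value which is not yet taken. Thus the answer should depend on how much room there is at the top.

Friedberg \cite{Fri58} listed the r.e.\ sets without repetition. Using a method of Kummer \cite{Kum90}, Brodhead and Kjos-Hanssen \cite{BK09} did the same for the left-r.e.\ reals and for the Martin-L\"of randoms among them. Kjos-Hanssen, Stephan, and Teutsch then tied such lists to the arithmetic hierarchy. They call $X$ a \emph{shift-persistent element} of $\C$ if $\sigma X\in\C$ for all strings $\sigma$.

\begin{thm}[{\cite[Theorem~3.7]{KST}}]\label{thm:kst}
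For a class of infinite left-r.e.\ sets with a shift-persistent element, having a $\Sigma_3$ index set, having a left-r.e.\ numbering, and having a left-r.e.\ Friedberg numbering are equivalent.
\end{thm}

\noindent
They also showed that a $\Sigma_3$ index set alone does not yield a numbering \cite[Theorem~3.10]{KST}. The closest later work known to us is that of Faizrahmanov and Shchedrikova \cite{FS23}. They proved that a class of left-r.e.\ reals with a numbering and \emph{no greatest element} has a Friedberg numbering, and indeed effectively infinitely many. For general classes of r.e.\ sets there are sufficient conditions \cite{Kum90,Lac65,PH64} and criteria for special cases \cite{Weh95}, while Wehner \cite{Weh94} showed that the existence of a Friedberg numbering is $\Sigma_5$-complete.

In this paper we treat all classes of left-r.e.\ sets. The main difficulty comes from classes which have a greatest member, a second greatest member, and so on forever. There an unwanted entry may have only finitely many values left to go to, all of them taken, and so Kummer's method does not apply.

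\paragraph{Notation.}
We identify subsets of $\omega$ with binary sequences and write $\le$ for the lexicographic order. Suprema refer to this order, whose greatest element is $1^\omega$. Juxtaposition denotes concatenation, and $\sigma\prec X$ says that the string $\sigma$ is a prefix of $X$. A class is \emph{dense} if every string is a prefix of some member. A subclass of $\C$ is \emph{cofinal} if each member of $\C$ is less than or equal to some member of the subclass. The letter $q$ ranges over finite sets, given by canonical indices. $W_0,W_1,\dotsc$ is an acceptable numbering of the r.e.\ sets, and a final subscript $s$ denotes an approximation at stage $s$. See \cite{Soa87} and \cite{DH10} for background.

\medskip
A set is \emph{left-r.e.}\ if it is the limit of a nondecreasing, uniformly recursive sequence of sets. A \emph{(left-r.e.) numbering} of $\C$ is a uniformly left-r.e.\ sequence $\beta_0,\beta_1,\dotsc$ with range $\C$, and a \emph{Friedberg numbering} is a one-one numbering. The \emph{index set} of $\C$ is $\{e:\alpha_e\in\C\}$, where $\alpha$ is a numbering of all left-r.e.\ sets which we fix in Section~\ref{sec:cuts}.

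The shift-persistent element in Theorem~\ref{thm:kst} does two jobs, which we assign to two different objects.

\begin{defn}\label{def:main}
Let $\C$ be a class of left-r.e.\ sets. The \emph{head} of $\C$ consists of the members which have only finitely many members above them. The remaining members form the \emph{body}.
\begin{enumerate}[\scshape (i)]
\item A \emph{generator} of $\C$ is a numbering $\beta$ of a subclass of $\C$ such that each member of $\C$ equals $\sup\{\beta_n:n\in V\}$ for some nonempty r.e.\ set $V$.
\item A \emph{spine} of $\C$ is a uniformly left-r.e.\ sequence of members of $\C$ of one of two kinds. Either it is strictly decreasing and its range is the head, or it is strictly increasing and all but finitely many members of $\C$ lie below some term.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
A nonempty class $\C$ of left-r.e.\ sets has a numbering if and only if it has a $\Sigma_3$ index set and a generator. If $\C$ is infinite, then the following are equivalent:
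\begin{enumerate}[\scshape (i)]
\item $\C$ has a Friedberg numbering.
\item $\C$ has a numbering in which each member of the head has just one index.
\item $\C$ has a $\Sigma_3$ index set, a generator, and a spine.
\end{enumerate}
\end{thm}

\noindent
We prove the first assertion in Section~\ref{sec:num} and the second, which is our main result, in Section~\ref{sec:fried}. For classes with an infinite head, the criterion can be stated entirely within the arithmetic hierarchy (Corollary~\ref{cor:count}). Section~\ref{sec:resist} shows that the effectivity conditions in Definition~\ref{def:main} cannot be traded for conditions on the order type, the closure, or the degree of the index set.

Our examples use the class $\M$ of left-r.e.\ Martin-L\"of random sets. It has a member $\Omega$, it contains no finite or co-finite set, and $X\in\M\iff\sigma X\in\M$ for every $\sigma$ \cite{DH10}. It has a numbering \cite{BK09}, and its index set in an acceptable universal numbering is $\Sigma_3$-hard \cite[Corollary~3.6]{KST}.

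\section{Sets, cuts, and chains}\label{sec:cuts}

Let $\cut(X)=\{q:q\le X\}$. Then $X=\sup\cut(X)$, so $X\le Y$ iff $\cut(X)\subseteq\cut(Y)$. A nonempty finite set $\sigma10^\omega$ has the immediate predecessor $\sigma01^\omega$. Therefore every nonempty class $\mc S$ satisfies
\begin{equation}\label{eq:compact}
\cut(\sup\mc S)=\bigcup_{X\in\mc S}\cut(X).
\end{equation}
It follows that $\beta$ is a left-r.e.\ numbering iff the sets $\cut(\beta_e)$ are uniformly r.e. For the ``if'' direction, approximate $\beta_e$ by the greatest finite set enumerated so far. Accordingly, we assume that all approximations $\beta_{e,s}$ are finite sets, with $\beta_{e,0}=\emptyset$.

A \emph{chain} is a class of r.e.\ sets which is linearly ordered by inclusion, and an \emph{r.e.\ numbering} of a chain is a uniformly r.e.\ sequence with that range. We define the head, body, and spines of a chain as before, with $\subseteq$ for $\le$ and ``r.e.'' for ``left-r.e.'' The numberings of a class $\C$ of left-r.e.\ sets correspond exactly to the r.e.\ numberings of the chain $\{\cut(X):X\in\C\}$. Classes of left-r.e.\ reals become chains in the same way, through their open left cuts in the rationals.

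Let $\beta^j_n=\sup(\{\emptyset\}\cup\{q:\pair{n,q}\in W_j\})$. Then $\beta^0,\beta^1,\dotsc$ lists all left-r.e.\ numberings. We fix $\alpha_{\pair{j,n}}=\beta^j_n$. This numbering is \emph{acceptable}, meaning that every numbering translates into it recursively.

We shall use the following estimates for numberings $\beta,\gamma$ without comment. The relations $q\le\beta_e$ and $q<\beta_e$ are $\Sigma_1$. The relation $\sigma\prec\beta_e$ is $\Delta_2$. The relations $\beta_d<\gamma_e$ and $\beta_d\ne\gamma_e$ are $\Sigma_2$, as is proper inclusion between members of a chain. In particular, if $S$ is $\Sigma_3$, then $\{\beta_d:d\in S\}$ has a $\Sigma_3$ index set in every numbering. Hence the property of having a $\Sigma_3$ index set does not depend on the choice of $\alpha$.

\begin{defn}
A class \emph{has $\Sigma_2$ names} if it equals $\{\beta_e:e\in S\}$ for some numbering $\beta$ and some $\Sigma_2$-set $S$.
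\end{defn}

\noindent
Here one can always take $\beta=\alpha$. The set $S$ need not contain all the indices of a member.

\section{Numberings via arithmetic complexity}\label{sec:num}

A $\Sigma_3$ class of r.e.\ sets which contains all finite sets has an r.e.\ numbering \cite{Yat69}, since one may safely abandon an enumeration at any point. We use the same idea with a generator in place of the finite sets.

\begin{thm}\label{thm:num}
For every nonempty class $\C$ of left-r.e.\ sets, the following are equivalent:
\begin{enumerate}[\scshape (i)]
\item $\C$ has a numbering.
\item $\C$ has a $\Sigma_3$ index set and a generator.
\item $\C$ has $\Sigma_2$ names, and some cofinal subclass of $\C$ has a numbering.
\end{enumerate}
A numbering can be found effectively from indices for the data in \textsc{(ii)} or \textsc{(iii)}. In particular, a class with a greatest member has a numbering iff it has $\Sigma_2$ names.
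\end{thm}

\begin{proof}
A numbering of $\C$ is itself a generator, so \textsc{(i)} implies \textsc{(ii)} and \textsc{(iii)} at once.

\textsc{(ii)}$\implies$\textsc{(i)}. Let $\beta$ be a generator. Choose uniformly r.e.\ sets $U_{e,w}$ such that $\alpha_e\in\C$ iff $U_{e,w}$ is infinite for some $w$. For $v=\pair{n,d}$, let $h(v,0),h(v,1),\dotsc$ be a uniformly recursive listing of $\{n\}\cup W_d$, with repetitions allowed. The statement
\[
U_{e,w}\text{ is infinite}\quad\text{and}\quad\alpha_e=\sup_k\beta_{h(v,k)}
\]
is $\Pi_2$. Hence there are uniformly r.e.\ sets $T_{e,w,v}$ which are infinite exactly when it holds. Define the numbering
\[
\gamma_{\pair{e,w,v}}=\sup\{\beta_{h(v,k)}:T_{e,w,v}\text{ has at least $k$ elements}\}.
\]
If $T_{e,w,v}$ is finite, this is the maximum of finitely many members of $\C$. Otherwise it equals $\alpha_e$, and $\alpha_e\in\C$. Since $\beta$ is a generator, every member of $\C$ arises in the second way.

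\textsc{(iii)}$\implies$\textsc{(i)}. Write $\C=\{\alpha_e:(\exists w)(\forall t)\,Q(e,w,t)\}$ with $Q$ recursive, and let $\delta$ number a cofinal subclass. As long as $Q(e,w,t)$ holds for all $t\le s$, let $\gamma_{\pair{e,w},s}$ be the greatest $\alpha_{e,u}$ with $u\le s$ such that $\alpha_{e,u}\le\delta_{n,s}$ for some $n\le s$. If $Q(e,w,s)$ ever fails, choose an $n$ for which $\delta_{n,s}$ is at least the current value, and follow $\delta_n$ from then on. If it never fails, then $\alpha_e\in\C$, so $\alpha_e\le\delta_n$ for some $n$, and \eqref{eq:compact} gives $\gamma_{\pair{e,w}}=\alpha_e$. Thus $\gamma$ numbers $\C$.
\end{proof}

Every infinite set is a supremum of members of any given dense class. One might therefore expect that any numbering of a dense subclass could replace the shift-persistent element. This is false: it matters that $V$ is r.e.\ in Definition~\ref{def:main}.

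\begin{prop}
Some class of infinite left-r.e.\ sets has a $\Sigma_3$ index set and a dense subclass with a numbering, but has no numbering itself.
\end{prop}

\begin{proof}
Let $\tau_j=0^{j+1}1$, and say that $n$ is \emph{trapped for $j$} if $\tau_j1^n\prec\beta^j_n$. Define
\begin{align*}
\mc B&=\M\setminus\{\beta^j_n:n\text{ is trapped for }j\},\\
\C&=\mc B\cup\{\tau_j1^\omega:\text{no $n$ is trapped for $j$}\}.
\end{align*}
A set $X\in\M$ has only finitely many prefixes of the form $\tau_j1^n$, and $\emptyset'$ finds the list of them from an index for $X$. We have $X\in\mc B$ iff $X\ne\beta^j_n$ for each pair $(j,n)$ on this list. Since $\M$ has a numbering, $\mc B$ has $\Sigma_2$ names. The sets $1^{n+1}\Omega$ are cofinal in $\mc B$, so $\mc B$ has a numbering by Theorem~\ref{thm:num}.

If $\tau_j1^n$ is a prefix of an extension of $\sigma10$, then $j+n<|\sigma|$. Hence only finitely many extensions of $\sigma10$ were removed from $\M$, and $\mc B$ is dense. The condition that no $n$ is trapped for $j$ is $\Pi_2$, so $\C$ has a $\Sigma_3$ index set.

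Suppose that $\beta^j$ numbers $\C$. If some $n$ is trapped for $j$, then all members of $\C$ extending $\tau_j$ lie in $\mc B$, whereas $\beta^j_n$ does not. If none is trapped, then $\tau_j1^\omega=\beta^j_n$ for some $n$, and this $n$ is trapped. Both cases are contradictory.
\end{proof}

\section{Friedberg numberings}\label{sec:fried}

We work with chains in this section. The first step is to select one name for each member, in such a way that the selected names can be compared recursively.

\begin{lemma}\label{lem:names}
Let $\beta$ be an r.e.\ numbering of a chain $\C$, and let $\D\subseteq\C$ be such that $\{e:\beta_e\in\D\}$ is $\Sigma_2$. Then there are an r.e.\ numbering $\gamma$ of $\C$, a co-infinite co-r.e.\ set $P$, and an asymmetric recursive relation $\lhd$ such that
\begin{enumerate}[\scshape (i)]
\item $\gamma$ maps $P$ one-one onto $\D$, and
\item for all $i,j\in P$, we have $i\lhd j$ iff $\gamma_i\subsetneq\gamma_j$.
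\end{enumerate}
\end{lemma}

\begin{proof}
Consider pairs $(e,L)$ with $L\subseteq\{0,\dots,e-1\}$. Call such a pair \emph{correct} if $\beta_e\in\D$, $\beta_d\subsetneq\beta_e$ for all $d\in L$, and $\beta_e\subsetneq\beta_d$ for all other $d<e$. Each member of $\D$ has exactly one correct pair, whose first entry is its least index. Correctness is $\Sigma_2$, so there are uniformly r.e.\ sets $V_{e,L}$ which are finite exactly for the correct pairs.

Identify the triples $(e,L,t)$ with the natural numbers, and let $\gamma_{(e,L,t)}=\beta_e$. Put $(e,L,t)$ in $P$ if $t$ is the least stage by which all of $V_{e,L}$ has been enumerated. Then $P$ is co-r.e.\ and co-infinite, and \textsc{(i)} holds. Given $i=(d,L',t')$ and $j=(e,L,t)$ with $d<e$, declare $i\lhd j$ if $d\in L$, and $j\lhd i$ otherwise. Triples with equal first entries are unrelated. Now \textsc{(ii)} follows from correctness.
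\end{proof}

Next we treat an empty head. For left-r.e.\ reals, the following lemma's Friedberg numbering is due to Faizrahmanov and Shchedrikova \cite{FS23}. We give a proof for chains, using Kummer's method \cite{Kum90}.

\begin{lemma}\label{lem:nomax}
A chain $\C$ with an r.e.\ numbering and no greatest member has a cofinal increasing spine and a one-one r.e.\ numbering.
\end{lemma}

\begin{proof}
Let $\beta$ number $\C$, and let $B_0=\beta_0$. Given an r.e.\ index for $B_n\in\C$, the oracle $\emptyset'$ finds a $g$ with $B_n\subsetneq\beta_g$. By the Limit Lemma we uniformly obtain a recursive sequence $g_0,g_1,\dotsc$ converging to $g$. Let
\[
B_{n+1}=\beta_{n+1}\cup\bigcup_s\beta_{g_s}.
\]
This is a union of finitely many members of a chain, so it belongs to $\C$. The sequence $B_0\subsetneq B_1\subsetneq\dotsb$ is uniformly r.e.\ and cofinal.

Let $\D=\C\setminus\{B_n:n\in\omega\}$. Then $\beta_e\in\D$ iff there is an $n$ such that $\beta_e\subsetneq B_n$ and $\beta_e\ne B_m$ for all $m<n$. This is $\Sigma_2$, so Lemma~\ref{lem:names} provides $\gamma$ and $P$. Let $i_0,i_1,\dotsc$ be a one-one recursive enumeration of $\omega\setminus P$.

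At stage $s$, enumerate $\gamma_{i,s}$ into $\zeta_{2i}$ for each $i\le s$ outside $\{i_0,\dots,i_s\}$. Search for an unused $n$ with $\gamma_{i_s,s}\subseteq B_n$, and use it by setting $\zeta_{2i_s}=B_n$. The search succeeds because almost every $B_n$ includes $\gamma_{i_s}$. Then use the least unused $m$ by setting $\zeta_{2s+1}=B_m$. The indices $2i$ with $i\in P$ list $\D$ without repetition, and the other indices list each $B_n$ once.
\end{proof}

We come to the central construction. When the head is infinite, we cannot wait until an entry proves unwanted before finding a value for it. Instead every entry holds a place in the head at all times. An entry which aims for the body must sink through the head one place at a time, lifting each entry that it passes.

\begin{lemma}\label{lem:sink}
Let $\C$ be a chain with an r.e.\ numbering and an infinite head. Let $D_0\supseteq D_1\supseteq\dotsb$ be a uniformly r.e.\ sequence whose range is the head. Then $\C$ has an r.e.\ numbering $\zeta$ in which each member of the body has exactly one index, and each member $X$ of the head has exactly $|\{k:D_k=X\}|$ indices.
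\end{lemma}

\begin{proof}
A member of $\C$ strictly between $D_{k+1}$ and $D_k$ would belong to the head and yet be missing from the sequence. Therefore
\begin{equation}\label{eq:gap}
\text{for all $X\in\C$ and all $k$,}\qquad D_k\subseteq X\quad\text{or}\quad X\subseteq D_{k+1}.
\end{equation}
Since the head is infinite, a member of $\C$ lies in the body iff it is a subset of every $D_k$. No member of the body includes any $D_k$.

Take $\gamma$, $P$, and $\lhd$ from Lemma~\ref{lem:names} with $\D=\C$. We call the $\zeta$-indices \emph{tokens}. They are arranged on \emph{places} $0,1,2,\dotsc$, one token to each place. Initially token $i$ is at place $i$, and all the sets $\zeta_i$ are empty. A token is \emph{dead} once it has been enumerated into $\omega\setminus P$, and it is \emph{live} until then. Token $i$ \emph{may pass} token $j$ if $i$ is live and either $j$ is dead or $i\lhd j$.

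\medskip\noindent\emph{Stage $s=\pair{k,t}$.}
Let $i$ and $j$ be the tokens at places $k$ and $k+1$ respectively. Let $F$ be the finite set enumerated into $\zeta_i$ so far.
\begin{enumerate}
\item If $i$ is dead, enumerate $D_{k,s}$ into $\zeta_i$.
\item If $i$ may pass $j$ and $F\cup\gamma_{i,k}\subseteq D_{k+1,s}$, enumerate $\gamma_{i,k}$ into $\zeta_i$ and exchange the places of $i$ and $j$.
\item If neither case applies, enumerate into $\zeta_i$ every set $D_{k,u}$ with $u\le s$ and $D_{k,u}\subseteq\gamma_{i,s}$.
\end{enumerate}
By induction on stages, the following hold throughout.
\begin{enumerate}[(a)]
\item If $i$ is at place $k$, then the current content of $\zeta_i$ is a subset of $D_k$.
\item If $i$ is live, then the current content of $\zeta_i$ is a subset of $\gamma_i$.
\end{enumerate}
For the token $j$ in case~2, property (a) is preserved because $D_{k+1}\subseteq D_k$.

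\medskip\noindent\emph{Claim 1. Every place has a final occupant.}

At each stage the relation ``may pass'' is asymmetric, and on any given pair of tokens it is eventually constant. The relative order of two tokens changes only when they are exchanged with each other, so their successive exchanges go in opposite directions. Hence any two tokens are exchanged only finitely often.

A dead token moves only towards place $0$, so it comes to rest at some place $m$. From then on the places $0,\dots,m-1$ hold a fixed finite set of tokens, and these eventually stop moving as well. Infinitely many tokens die, and their resting places are distinct. Thus $m$ can be taken arbitrarily large, which proves the claim.

\medskip\noindent\emph{Claim 2. If the final occupant $i$ of place $k$ belongs to $P$, then $D_k\subseteq\gamma_i$.}

We use induction on the distance from $k$ to the next place whose final occupant is outside $P$. Such a place exists by the proof of Claim~1. Suppose that $D_k\not\subseteq\gamma_i$. Then $\gamma_i\subseteq D_{k+1}$ by \eqref{eq:gap}. Let $j$ be the final occupant of place $k+1$. If $j\notin P$, then $j$ eventually dies. If $j\in P$, the induction hypothesis gives $\gamma_i\subseteq D_{k+1}\subseteq\gamma_j$, and so $i\lhd j$ because $\gamma$ is one-one on $P$. In either case $i$ may pass $j$ at all late stages.

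Only finitely many $u$ satisfy $D_{k,u}\subseteq\gamma_i$. Hence, after $i$ has come to rest, the content of $\zeta_i$ reaches a final finite value $F$. By (b), $F\cup\gamma_{i,k}\subseteq\gamma_i\subseteq D_{k+1}$. So case~2 applies at every sufficiently late stage $\pair{k,t}$, contradicting the choice of $i$.

\medskip\noindent\emph{Claim 3. If $i$ is the final occupant of place $k$, then $\zeta_i=D_k$.}

By (a), $\zeta_i\subseteq D_k$. The reverse inclusion follows from case~1 if $i\notin P$, and from case~3 and Claim~2 if $i\in P$.

\medskip\noindent\emph{Claim 4. Token $i$ is not a final occupant iff $i\in P$ and $\gamma_i$ lies in the body. In this case $\zeta_i=\gamma_i$.}

Suppose that $i$ is not a final occupant. By Claim~1 its place tends to infinity. Thus for each $k\ge i$ it moves from $k$ to $k+1$ at some stage. At that stage it is live, and $\gamma_{i,k}$ is enumerated into $\zeta_i$. Hence $i\in P$, and $\zeta_i=\gamma_i$ by (b). By (a) this set is included in every $D_k$, so it lies in the body. Conversely, if $i\in P$ and $\gamma_i$ lies in the body, then $\gamma_i$ includes no $D_k$. By Claim~2, $i$ is not a final occupant.

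\medskip
The final occupants therefore contribute one copy of $D_k$ for each $k$, and the other tokens list the body without repetition.
\end{proof}

Together the two lemmas remove all repetitions from the body, at no cost to the head.

\begin{thm}\label{thm:body}
Let $\beta$ be an r.e.\ numbering of an infinite chain $\C$ in which each member of the head has finitely many indices. Then $\C$ has an r.e.\ numbering in which each member of the head has as many indices as in $\beta$, and each member of the body has exactly one.
\end{thm}

\begin{proof}
Suppose that the head is finite. Deleting finitely many indices from $\beta$ leaves a numbering of the body. The body has no greatest member, as only the head would lie above such a member. Apply Lemma~\ref{lem:nomax} to the body and restore the deleted entries.

Suppose now that the head is infinite, and define the uniformly r.e.\ sets
\begin{equation}\label{eq:sort}
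D_k=\{x:x\in\beta_e\text{ for at least $k+1$ different indices }e\}.
\end{equation}
Arrange the indices of the head, noneffectively, as $e_0,e_1,\dotsc$ without repetition so that $\beta_{e_0}\supseteq\beta_{e_1}\supseteq\dotsb$. An element of $\beta_{e_k}$ belongs to each of $\beta_{e_0},\dots,\beta_{e_k}$. A non-element of $\beta_{e_k}$ can belong to $\beta_e$ only for $e\in\{e_0,\dots,e_{k-1}\}$. Thus $D_k=\beta_{e_k}$, and Lemma~\ref{lem:sink} applies.
\end{proof}

\begin{thm}\label{thm:fried}
For every infinite chain $\C$, the following are equivalent:
\begin{enumerate}[\scshape (i)]
\item $\C$ has a one-one r.e.\ numbering.
\item $\C$ has an r.e.\ numbering in which each member of the head has just one index.
\item $\C$ has an r.e.\ numbering and a spine.
\end{enumerate}
\end{thm}

\begin{proof}
\textsc{(i)}$\iff$\textsc{(ii)} follows from Theorem~\ref{thm:body}.

\textsc{(ii)}$\implies$\textsc{(iii)}. If the head is infinite, then \eqref{eq:sort} is a decreasing spine. If it is finite, then Lemma~\ref{lem:nomax} gives a cofinal increasing spine of the body, and this is also a spine of $\C$.

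\textsc{(iii)}$\implies$\textsc{(i)}. For a decreasing spine, use Lemma~\ref{lem:sink}. Otherwise let $B_0\subsetneq B_1\subsetneq\dotsb$ be a spine, and let $\beta$ number $\C$. The sets $\beta_e\cap B_n$ form an r.e.\ numbering of the members of $\C$ which lie below some $B_n$. This subclass has no greatest member and omits only finitely many members of $\C$. Apply Lemma~\ref{lem:nomax} to it and add the omitted members.
\end{proof}

\noindent
By passing to cuts, we obtain Theorem~\ref{thm:main} from Theorems~\ref{thm:num} and~\ref{thm:fried}. For an infinite head, the spine condition amounts to counting members from below.

\begin{cor}\label{cor:count}
A class $\C$ of left-r.e.\ sets with an infinite head has a Friedberg numbering iff it has $\Sigma_2$ names and the relation
\[
N_\C=\{(q,k):\text{more than $k$ members $X$ of $\C$ satisfy }q\le X\}
\]
is $\Sigma_1$.
\end{cor}

\begin{proof}
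Let $C_0>C_1>\dotsb$ be the head. A class with an increasing spine has a finite head, so this sequence is the only possible spine. Since $(q,k)\in N_\C$ iff $q\in\cut(C_k)$, it is a spine iff $N_\C$ is r.e. Now apply Theorems~\ref{thm:num} and~\ref{thm:fried}.
\end{proof}

Theorem~\ref{thm:kst} is the case of the next result in which $X_\sigma=\sigma X$ and there are no finite members.

\begin{cor}
Suppose that a class $\C$ of left-r.e.\ sets contains a uniformly left-r.e.\ family of sets $X_\sigma$ with $\sigma\prec X_\sigma$ for every string $\sigma$. Then the following are equivalent:
\begin{enumerate}[\scshape (i)]
\item The index set of $\C$ is $\Sigma_3$, and $\{q:q\in\C\}$ is $\Sigma_2$.
\item $\C$ has a numbering.
\item $\C$ has a Friedberg numbering.
\end{enumerate}
\end{cor}

\begin{proof}
The sets $X_{1^n0}$ form an increasing spine, so \textsc{(ii)}$\iff$\textsc{(iii)}. If $\beta$ numbers $\C$, then $q\in\C$ iff $(\exists n,s)(\forall t\ge s)\,[\beta_{n,t}=q]$. This gives \textsc{(ii)}$\implies$\textsc{(i)}.

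Assume \textsc{(i)}. The class consisting of the sets $X_\sigma$ and the finite members of $\C$ has a numbering by Theorem~\ref{thm:num}\,\textsc{(iii)}. Interleave this numbering with the family $X_\sigma$. The result is a generator of $\C$, since every infinite left-r.e.\ set $Y$ equals $\sup\{X_{\sigma0}:\sigma10^\omega\le Y\}$. So \textsc{(ii)} holds.
\end{proof}

\section{Classes which resist enumeration}\label{sec:resist}

We now ask whether our criteria could be simpler. The examples come from a single sparse class $\R$. Its definition adapts the diagonalization against limitwise monotonic functions found, for instance, in \cite{KNS97}. Given $m=\pair{j,t}$, search for an $n$ with $1^m0^\omega\le\beta^j_n$, and let $R_m=\beta^j_n$ for the first $n$ found. If there is none, $R_m$ is undefined. Let $\R$ consist of $1^\omega$ and all the defined sets $R_m$.

\begin{lemma}\label{lem:R}
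The class $\R$ has the following properties.
\begin{enumerate}[\scshape (i)]
\item Only finitely many members of $\R$ lie below any given $X<1^\omega$.
\item $\{e:\alpha_e\notin\R\}$ is $\Sigma_2$.
\item If $\D$ has a numbering and $\sup\D=1^\omega$, then some subclass of $\D\cap\R$ has a numbering and has supremum $1^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \textsc{(i)} holds because $R_m\ge1^m0^\omega$. For the same reason, $\alpha_e\notin\R$ iff there is an $n$ such that $\alpha_e<1^n0^\omega$ and each $R_m$ with $m<n$ is undefined or different from $\alpha_e$. This proves \textsc{(ii)}. For \textsc{(iii)}, let $\beta^j$ number $\D$. By \eqref{eq:compact}, $R_{\pair{j,t}}$ is defined for all $t$, and $t\mapsto R_{\pair{j,t}}$ is the required numbering.
\end{proof}

\begin{thm}\label{thm:random}
The three properties in Theorem~\ref{thm:kst} differ for subclasses of $\M$.
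\begin{enumerate}[\scshape (i)]
\item The class $\D=\M\setminus\R$ is dense, has the order type of the rationals, and has a $\Sigma_3$-complete index set, but it has no numbering.
\item The infinite class $\mc E=\{0X:X\in\D\}\cup\{1\Omega\}$ has a numbering but no Friedberg numbering.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:R}\,\textsc{(i)}, every string extends to a string $\sigma$ which is a prefix of no member of $\R$. For such a $\sigma$ we have $X\in\M\iff\sigma X\in\D$. Hence $\D$ is dense and its index set is $\Sigma_3$-hard. A countable dense class without finite or co-finite members has the order type of the rationals. By Lemma~\ref{lem:R}\,\textsc{(ii)}, $\D$ has $\Sigma_2$ names and hence a $\Sigma_3$ index set. By Lemma~\ref{lem:R}\,\textsc{(iii)}, it has no numbering.

The class $\mc E$ has $\Sigma_2$ names and a greatest member, so it has a numbering. Given a Friedberg numbering of $\mc E$, we could delete the index of $1\Omega$ and drop the first bit of every other entry. This would number $\D$.
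\end{proof}

\noindent
Thus $\M$ and $\D$ agree in closure, order type, and the many-one degree of their index sets, although only $\M$ has a numbering. No criterion based on these invariants can decide whether a class has a numbering, or a Friedberg numbering.

It remains to measure how hard it is to tell whether the repetitions in a given numbering can be removed. We begin with a movable marker argument in the style of Rogers (see \cite[Section~IV.3]{Soa87}).

\begin{lemma}\label{lem:marker}
For each $\Sigma_5$-set $A$ there are uniformly $\Sigma_3$ sets $P_x$ such that
\begin{align*}
x\in A&\implies P_x\text{ is co-finite;}\\
x\notin A&\implies P_x\text{ has no infinite $\Sigma_2$ subset.}
\end{align*}
\end{lemma}

\begin{proof}
We work recursively in $\emptyset''$. Choose sets $V_{x,k}$, uniformly r.e.\ in $\emptyset''$, such that $x\in A$ iff some $V_{x,k}$ is infinite. Let $S_0,S_1,\dotsc$ be the standard list of $\Sigma_2$-sets, which is uniformly recursive in $\emptyset''$. Fix $x$. Let $g(k,s)$ be the last stage up to $s$ at which one of $V_{x,0},\dots,V_{x,k}$ received a new element, or $0$ if there is none. Say that $k$ \emph{marks} $p$ at stage $s$ if $p$ is the least element of $S_k$ greater than $k+g(k,s)$. Only numbers $k<p$ can mark $p$. Hence
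\[
P_x=\{p:(\exists s\ge p)\,[\text{no $k$ marks $p$ at stage $s$}]\}
\]
is r.e.\ in $\emptyset''$, uniformly in $x$.

Suppose that $x\in A$, and let $k_0$ be least with $V_{x,k_0}$ infinite. For $k\ge k_0$, $g(k,s)$ tends to infinity, so $k$ marks no number infinitely often. For $k<k_0$, $g(k,s)$ is eventually constant, so $k$ marks at most one number infinitely often. Thus $P_x$ omits at most $k_0$ numbers.

Suppose that $x\notin A$ and that $S_k$ is infinite. Let $t=\lim_s g(k,s)$, and let $p$ be the least element of $S_k$ greater than $k+t$. Then $k$ marks $p$ at all stages $s\ge p$, so $p\in S_k\setminus P_x$.
\end{proof}

Let $\mathrm{FR}=\{j:\text{the range of $\beta^j$ has a Friedberg numbering}\}$.

\begin{thm}\label{thm:five}
$\mathrm{FR}$ is $\Sigma_5$-complete. It is $\Sigma_5$-hard already for classes of order type $\omega^2+1$ whose members are all finite or co-finite.
\end{thm}

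\begin{proof}
The statement that $\beta^k$ is one-one is $\Pi_3$, and the statement that $\beta^j$ and $\beta^k$ have the same range is $\Pi_4$. So $\mathrm{FR}$ is $\Sigma_5$.

For hardness, take $A$ and $P_x$ as in Lemma~\ref{lem:marker}. Let $F_{m,k}=1^m01^k0^\omega$ and $T_m=1^m01^\omega=\sup_kF_{m,k}$. Define
\[
\mc F=\{F_{m,k}:m,k\in\omega\}\setminus\R,\qquad
\C_x=\mc F\cup\{T_m:m\in P_x\}\cup\{1^\omega\}.
\]
We can have $R_l=F_{m,k}$ only for $l\le m$. So for each $m$, almost all $F_{m,k}$ belong to $\mc F$, and $\C_x$ has order type $\omega^2+1$.

We construct one generator which serves every $\C_x$. Enumerate the triples $(m,L,k)$ such that $L\subseteq\{0,\dots,m\}$ and each $R_l$ with $l\in L$ is defined and greater than $F_{m,k}$. Give each such triple an entry with value $F_{m,k}$. Raise this entry to $1^\omega$ if we ever find an $l\le m$ outside $L$ with $R_l\ge F_{m,k}$. Add one further entry equal to $1^\omega$.

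An entry which is never raised lies in $\mc F$. Conversely, $F_{m,k}\in\mc F$ is obtained from $L=\{l\le m:R_l>F_{m,k}\}$. So we have numbered $\mc F\cup\{1^\omega\}$. Given $m$, now take $L=\{l\le m:R_l\ge T_m\}$. There is a $k_0$ such that the triples $(m,L,k)$ with $k\ge k_0$ are all enumerated and never raised. Their entries have an r.e.\ set of indices and supremum $T_m$, as required.

The index set of $\C_x$ is $\Sigma_3$ uniformly in $x$. By Theorem~\ref{thm:num} there is a recursive $f$ such that $\beta^{f(x)}$ numbers $\C_x$. If $x\in A$, then a tail of the sequence $T_0,T_1,\dotsc$ is a spine of $\C_x$, so $f(x)\in\mathrm{FR}$.

Conversely, suppose that $f(x)\in\mathrm{FR}$. Deleting one index from a Friedberg numbering gives a numbering of $\C_x\setminus\{1^\omega\}$. Since $\mc F$ is disjoint from $\R$, Lemma~\ref{lem:R}\,\textsc{(iii)} yields a numbering $\delta$ of a subclass of $\{T_m:m\in P_x\}$ with supremum $1^\omega$. Then $\{m:(\exists n)\,[1^m0\prec\delta_n]\}$ is an infinite $\Sigma_2$ subset of $P_x$. Hence $x\in A$.
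\end{proof}

\noindent
Passing to cuts, we see that Wehner's $\Sigma_5$-completeness theorem \cite{Weh94} holds even for well-ordered chains. The classes just constructed have a head of size one. For infinite heads, our criterion lowers the complexity by exactly one level.

\begin{thm}\label{thm:four}
Some $\Sigma_4$-set agrees with $\mathrm{FR}$ on all $j$ for which the range of $\beta^j$ has an infinite head. Every $\Sigma_4$-set many-one reduces to $\mathrm{FR}$ using only such $j$.
\end{thm}

\begin{proof}
Let $\C$ be the range of $\beta^j$. Then $(q,k)\in N_\C$ iff there are $k+1$ indices whose values are pairwise distinct and at least $q$. So $N_\C$ is $\Sigma_2$ uniformly in $j$, and the statement $(\exists e)\,[N_\C=W_e]$ is $\Sigma_4$. The first assertion now follows from Corollary~\ref{cor:count}.

By a theorem of Rogers \cite[Section~IV.3]{Soa87}, for each $\Sigma_3$-set there is a uniformly r.e.\ sequence whose $x$th term is co-finite if $x$ is in the set and Turing complete otherwise. Relativize this to $\emptyset'$. For a $\Sigma_4$-set $A$, we obtain uniformly $\Sigma_2$ sets $S_x$ which are co-finite for $x\in A$ and not recursive in $\emptyset'$ for $x\notin A$. We may assume that $0\in S_x$.

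The infinite class $\C_x=\{\{n\}:n\in S_x\}$ is its own head and has greatest member $\{0\}$. By Theorem~\ref{thm:num} it has a numbering, uniformly in $x$. If $x\in A$, it clearly has a Friedberg numbering. Conversely, if it has a Friedberg numbering, then $N_{\C_x}$ is r.e. Since $(\{m\},k)\in N_{\C_x}$ iff $|S_x\cap[0,m]|>k$, the set $S_x$ is then recursive in $\emptyset'$, and so $x\in A$.
\end{proof}

Table~\ref{tab} collects the three cases.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textsf{Head}&\textsf{A Friedberg numbering exists}&\textsf{Exact complexity}\\\hline
empty&always (\cite{FS23}, Lemma~\ref{lem:nomax})&trivial\\\hline
finite, nonempty&iff there is an increasing spine [\ref{thm:fried}]&$\Sigma_5$ [\ref{thm:five}]\\\hline
infinite&iff $N_\C$ is r.e.\ [\ref{cor:count}]&$\Sigma_4$ [\ref{thm:four}]\\\hline
\end{tabular}
\caption{Removing repetitions from a numbering of an infinite class $\C$.}
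\label{tab}
\end{table}

\section{Leaving the line}

Lemma~\ref{lem:sink} relies on the linear order both to compare tokens and to obtain \eqref{eq:gap}. In a union of several chains, an entry which is heading for one chain may later move to another, and our construction does not handle this.

\begin{ques}
Is there an analogue of Theorem~\ref{thm:fried} for classes of r.e.\ sets which are unions of finitely many chains?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BK09}
K.~Brodhead and B.~Kjos-Hanssen.
Numberings and randomness.
In \emph{Mathematical Theory and Computational Practice (CiE 2009)}, 49--58. Springer, 2009. arXiv:1408.2169.

\bibitem{DH10}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}. Springer, 2010.

\bibitem{FS23}
M.~Faizrahmanov and Z.~Shchedrikova.
Effectively infinite classes of numberings and computable families of reals.
\emph{Computability} 12(4), 2023. doi:10.3233/COM-230461.

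\bibitem{Fri58}
R.~M. Friedberg.
Three theorems on recursive enumeration.
\emph{J. Symbolic Logic} 23:309--316, 1958.

\bibitem{KNS97}
B.~Khoussainov, A.~Nies, and R.~A. Shore.
Computable models of theories with few models.
\emph{Notre Dame J. Formal Logic} 38:165--178, 1997.

\bibitem{KST}
B.~Kjos-Hanssen, F.~Stephan, and J.~Teutsch.
Arithmetic complexity via effective names for random sequences.
\emph{ACM Trans. Comput. Logic} 13(3), 2012. arXiv:1008.4825.

\bibitem{Kum90}
M.~Kummer.
An easy priority-free proof of a theorem of Friedberg.
\emph{Theoret. Comput. Sci.} 74:249--251, 1990.

\bibitem{Lac65}
A.~H. Lachlan.
On recursive enumeration without repetition.
\emph{Z. Math. Logik Grundlagen Math.} 11:209--220, 1965.

\bibitem{PH64}
M.~B. Pour-El and W.~A. Howard.
A structural criterion for recursive enumeration without repetition.
\emph{Z. Math. Logik Grundlagen Math.} 10:105--114, 1964.

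\bibitem{Soa87}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\bibitem{Weh94}
S.~Wehner.
The index set of injectively enumerable classes of recursively enumerable sets is $\Sigma_5$-complete.
\emph{Math. Logic Quart.} 40:87--94, 1994.

\bibitem{Weh95}
S.~Wehner.
On injective enumerability of recursively enumerable classes of cofinite sets.
\emph{Arch. Math. Logic} 34:183--196, 1995.

\bibitem{Yat69}
C.~E.~M. Yates.
On the degrees of index sets.~II.
\emph{Trans. Amer. Math. Soc.} 135:249--266, 1969.

\end{thebibliography}
\end{document}
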